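# Coupled Particle Filters and the Complexity of Inference in Implicit State Space Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the latent process of a state space model can only be simulated, the standard tool for Bayesian inference is particle marginal Metropolis–Hastings, whose cost per iteration is quadratic in the number $T$ of observations. Coupling the filters at the current and proposed parameters is known to help in practice. We determine the size of the gain for models with weights bounded above and below, whose simulator may be discontinuous but forgets its initial state under common random numbers. First, we prove that index-coupled particle filters are stable uniformly in time. With $N$ particles and parameters at distance $\delta$, their normalized likelihood estimators differ by $O(\sqrt{T\delta/N})$ in mean, even when $N\ll T$. Secondly, we construct an exact Markov chain Monte Carlo algorithm that uses only simulation and is nearly as efficient per iteration as the ideal Metropolis–Hastings chain. For steps of the usual size $T^{-1/2}$ an iteration costs $O(T^{3/2})$, in any state dimension. Thirdly, we prove matching worst-case lower bounds. Posterior sampling requires of order $T^{3/2}$ simulator calls when random numbers can be reused, and of order $T^2$ when they cannot.

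## 1 Introduction

A state space model describes observations $y_1,\dots,y_T$ through a latent Markov chain $(x_t)$ and a parameter $\theta\in\Theta\subset\mathbb R^{d_\theta}$. In implicit models the chain is specified by a simulator, and its transition density is unavailable. The bootstrap particle filter with $N$ particles still gives an unbiased estimator of the likelihood. The particle marginal Metropolis–Hastings (MH) algorithm of Andrieu et al. (2010) turns that estimator into a Markov chain with the exact posterior as invariant distribution. The variance of the log-likelihood estimator is of order $T/N$ (Bérard et al., 2014), so $N$ is taken proportional to $T$, and an iteration costs of order $T^2$.

An MH step needs only a ratio of likelihoods, at parameters that are typically $T^{-1/2}$ apart. This suggests correlating the two estimators. Deligiannidis et al. (2018) analyze the idea for random effects models, where their results point to $N$ of order $\sqrt T$. For state space models of dimension $k$, with particles sorted along a Hilbert curve, their experiments indicate $N$ of order $T^{k/(k+1)}$, so that the gain fades as $k$ grows. Other methods designed for long series evaluate the transition density (Yıldırım et al., 2018; Gunawan et al., 2018; Andrieu et al., 2021).

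Jacob et al. (2016) combine common random numbers with coupled resampling. They report large gains from the inexpensive index-coupled scheme, and explain them heuristically by the contraction of the simulator. Their work leaves three questions. Does the coupling survive over long series? Does it change the order of the cost of inference? Could another method do better?

We answer these questions under three assumptions on the weights and the simulator. The coupling is stable, with no requirement that the contraction be strong relative to the variability of the weights (Theorem 2.1). It yields an exact sampler with cost $T^{3/2}$ (Theorem 3.1). No algorithm improves on this order in the worst case, and none improves on $T^2$ without reusing random numbers (Theorem 4.1). To our knowledge, no subquadratic guarantee was previously available for an exact sampler in this setting.

Section 2 studies the coupled filters, Section 3 describes the sampler, Section 4 gives the complexity bounds, and Section 5 discusses limitations. Proofs are in the appendices.

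## 2 Stability of coupled resampling

### 2.1 Common random numbers

The state space $\mathbb X$ is standard Borel, with a measurable metric $d\le1$. The discrete metric is allowed. The latent process starts from a fixed $x_0$ and follows
$$x_t=F_t(x_{t-1},u_t,\theta),\qquad t=1,\dots,T,$$
where the *seeds* $u_t$ are independent with law $\mu$. A random initial state can be absorbed in $F_1$. We write $G_t(x,\theta)>0$ for the density of $y_t$ given $x_t=x$, and set $G_0=1$. The observations are fixed and arbitrary. We drop $\theta$ when it is fixed, and write $u_{s:t}=(u_s,\dots,u_t)$.

Let $X_t^{s,x}$ be the state reached at time $t$ from the state $x$ at time $s$, as a function of the seeds. Define
$$Q_{s,x}(du_{s+1:T})=\frac1{h_s(x)}\prod_{t=s+1}^TG_t(X_t^{s,x})\,\mu(du_t),$$
where $h_s(x)$ is the normalizing constant. This is the law of the future seeds given $x_s=x$ and the observations, and $Q_{s,x}[\,\cdot\,]$ denotes the corresponding expectation. The likelihood is $Z(\theta)=h_0(x_0)$, and $Q^\theta=Q_{0,x_0}$ is the smoothing distribution of the seeds. The total distance between two trajectories driven by the same seeds is
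$$\Sigma_s(x,x')=\sum_{t=s}^Td\big(X_t^{s,x},X_t^{s,x'}\big).$$

### 2.2 Index-coupled particle filters

Consider two filters with parameters $\theta$ and $\tilde\theta$, all particles starting at $x_0$. At time $t$ the normalized weights are $w_t^k\propto G_t(x_t^k,\theta)$ and $\tilde w_t^k\propto G_t(\tilde x_t^k,\tilde\theta)$. The index-coupled matrix is
$$P_t^{ij}=\mathbf 1\{i=j\}\min(w_t^i,\tilde w_t^i)+\frac{(w_t^i-\tilde w_t^i)_+(\tilde w_t^j-w_t^j)_+}{\sum_k(w_t^k-\tilde w_t^k)_+},$$
with $0/0=0$. Independently for $k=1,\dots,N$, we draw ancestors $(a_t^k,\tilde a_t^k)\sim P_t$ and a seed $u_{t+1}^k\sim\mu$, and set
$$x_{t+1}^k=F_{t+1}(x_t^{a_t^k},u_{t+1}^k,\theta),\qquad \tilde x_{t+1}^k=F_{t+1}(\tilde x_t^{\tilde a_t^k},u_{t+1}^k,\tilde\theta).$$
Each system is marginally a bootstrap filter. The likelihood estimator is $\hat Z(\theta)=\prod_{t=1}^TN^{-1}\sum_kG_t(x_t^k,\theta)$. We write $W=\hat Z(\theta)/Z(\theta)$ and $\tilde W=\hat Z(\tilde\theta)/Z(\tilde\theta)$. Both have mean one.

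### 2.3 Theoretical properties

The following conditions involve two constants $L,A\ge1$, and are required for all times, states and parameters.

**Assumption 1.** $\;|\log G_t(x,\theta)-\log G_t(x',\theta')|\le L\{d(x,x')+|\theta-\theta'|\}$.

In particular, ratios of weights are bounded, as in much of the stability theory of particle filters.

**Assumption 2.** $\;\int d\big(F_t(x,u,\theta),F_t(x,u,\theta')\big)\,\mu(du)\le L|\theta-\theta'|$.

Continuity is required only on average. A simulator that compares uniform variables with smooth functions of $\theta$, as is usual for discrete states, is allowed.

**Assumption 3.** $\;Q_{s,x}[\Sigma_s(x,x')]\le A\,d(x,x')$.

This expresses that the simulator forgets its starting point. It can be checked without reference to the observations.

**Lemma 2.1.** *Under Assumption 1, either of the following conditions implies Assumption 3.*

*(a) For some $\rho<1$ and all seeds, $d(F_t(x,u),F_t(x',u))\le\rho\,d(x,x')$. Then $A=1/(1-\rho)$.*

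*(b) The metric is discrete, and there are $m$ and $\epsilon>0$ such that, for all $s\le T-m$ and all $x,x'$, with independent seeds of law $\mu$,*
$$\mathbb P(X_{s+m}^{s,x}=X_{s+m}^{s,x'})\ge\epsilon,\qquad \mathbb P(X_{s+m}^{s,x}\in\cdot\,)\ge\epsilon\,\mathbb P(X_{s+m}^{s,x'}\in\cdot\,).$$
*Then $A=m\epsilon^{-2}e^{2mL}$.*

Case (a) allows degenerate transitions. Case (b) covers irreducible aperiodic chains on finite spaces whose trajectories can coalesce, provided that the constants are uniform in $\theta$.

**Theorem 2.1.** *Under Assumptions 1–3, there are constants $C$ and $N_0$, depending only on $(L,A)$, such that the following hold for all $T$, all $N\ge N_0$ and all $\theta\ne\tilde\theta$, with $\delta=\min(1,|\theta-\tilde\theta|)$:*
$$\max_{t\le T}\ \mathbb E\Big[\frac1N\sum_{k=1}^Nd(x_t^k,\tilde x_t^k)\Big]\le C\delta,\tag{1}$$
$$\mathbb E|W-\tilde W|\le C\sqrt{T\delta/N},\tag{2}$$
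$$\mathbb E|\log W-\log\tilde W|\le C\sqrt{T\delta/N}+C\,\frac{T\delta\log(2/\delta)}N.\tag{3}$$

The proof is in Appendix B. Equation (3) controls the Monte Carlo error of finite difference estimators of the score. Equation (2) is what an MH algorithm needs. When $N\ll T$, the mean of $W$ is typically carried by rare runs of the filter, and these are the runs that a pseudo-marginal chain visits. The bound shows that the two estimators agree on these runs as soon as $N\gg T\delta$.

The difficulty is that one mismatched pair alters the normalization of the weights, and can thereby separate other pairs. We measure the mismatch with weights that account for future observations, which absorbs the direct effect of selection. Filter stability then shows that $n$ mismatched pairs cause only about $\sqrt n$ new separations through the normalization. A separate argument treats small $n$.

### 2.4 Existing results

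Index-coupled resampling was introduced by Chopin and Singh (2015), and Jasra et al. (2017) analyze it at a fixed time. Sen et al. (2018) observe that the number of pairs with identical ancestries decays exponentially, and note that a contracting simulator may compensate for this. Jasra and Yu (2020) prove a central limit theorem for the scheme, with a variance bound that is exponential in time. They obtain time-uniform asymptotic variances for two other couplings, which need a transition density or a scalar state. Karjalainen et al. (2023) study the forgetting of filters that share the same model. Theorem 2.1 is non-asymptotic, and needs neither densities nor a restriction on the dimension.

## 3 Parameter inference using coupled resampling

Let $p$ be a prior density, $\pi(\theta)\propto p(\theta)Z(\theta)$ the posterior, and $q(\theta,\tilde\theta)$ a proposal density. Our chain has state $(\theta,v)$, where $v=v_{1:T}$ is a single sequence of seeds, as in the disturbance formulation of Murray et al. (2013). Its target is $\bar\pi(d\theta,dv)=\pi(d\theta)Q^\theta(dv)$, which determines the joint posterior of the parameter and the latent process. Costs are counted in simulator calls.

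### 3.1 Updating the parameter

The conditional particle filter with reference $v$ draws independent uniform indices $k_0,\dots,k_T$. It imposes $a_t^{k_{t+1}}=k_t$ and $u_{t+1}^{k_{t+1}}=v_{t+1}$, and generates all other variables as usual. To *select a path* from a filter, we draw a final particle according to its weight and return the seeds along its ancestry.

**Algorithm 1 (kernel $S$).** Given $(\theta,v)$:

1. Draw $\tilde\theta\sim q(\theta,\cdot)$ and set $N=N_0+\lceil c\,T|\theta-\tilde\theta|\rceil$.
2. Run a conditional particle filter at $\theta$ with reference $v$.
3. Run a filter at $\tilde\theta$ with the same seeds, drawing $\tilde a_t^k=j$ with probability $P_t^{a_t^kj}/w_t^{a_t^k}$, independently over $k$.
4. With probability
$$\min\Big\{1,\frac{p(\tilde\theta)\,q(\tilde\theta,\theta)\,\hat Z(\tilde\theta)}{p(\theta)\,q(\theta,\tilde\theta)\,\hat Z(\theta)}\Big\},$$
select a path $\tilde v$ from the second filter and move to $(\tilde\theta,\tilde v)$. Otherwise stay at $(\theta,v)$.

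The coupled proposal and its acceptance ratio come from Jacob et al. (2016). Regenerating the particle system by a conditional filter before a correlated move is an idea of Gunawan et al. (2018), who use sorting and backward simulation.

### 3.2 Updating the seeds

We also need to refresh $v$. A conditional particle filter would cost $T^2$, and backward sampling needs densities. The next lemma avoids both.

**Lemma 3.1.** *Under Assumptions 1 and 3, for every $\gamma>0$ and $\eta\in(0,1/2]$ there is a $Q^\theta$-reversible kernel $R_\theta$ with $\sup_v\|R_\theta(v,\cdot)-Q^\theta\|_{\rm TV}\le\eta$. It uses only evaluations of $F_t$ and $G_t$, and costs at most $CT^{1+\gamma}\log(1/\eta)$, where $C$ depends on $(L,A,\gamma)$.*

We call $\eta$ the accuracy of the kernel. The construction, in Appendix C.1, sweeps from right to left over overlapping windows and applies itself recursively within each window. Overlapping blocks are used by Singh et al. (2017) for tractable transitions. Here a new window is joined to the future by simulating the remaining trajectory with its old seeds.

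### 3.3 Theoretical properties

Let $R$ apply $R_\theta$ to $v$ and leave $\theta$ unchanged. Our sampler is $K=RSR$. We compare it with the ideal kernel $K_\star$, which performs an MH step $K_{\rm MH}$ with proposal $q$ and the exact likelihood, and then draws $v$ exactly from its conditional distribution. For a reversible kernel, $\mathcal E_K(f)=\langle f,(I-K)f\rangle$ is the Dirichlet form, $\operatorname{Gap}(K)=\inf_f\mathcal E_K(f)/\operatorname{Var}(f)$, and $\sigma^2(f,K)$ is the asymptotic variance of ergodic averages.

**Theorem 3.1.** *Suppose that Assumptions 1–3 hold, and let $\eta\in(0,1/2]$. Give $R$ accuracy $\eta/2$, and take $c=C_0/\eta^2$ in Algorithm 1, for a suitable $C_0=C_0(L,A)$. Then $K$ is $\bar\pi$-reversible, and*
$$\mathcal E_K(f)\ge(1-\eta)^2\,\mathcal E_{K_\star}(f)\qquad\text{for all }f\in L^2(\bar\pi).$$
*Consequently,*
$$\operatorname{Gap}(K)\ge(1-\eta)^2\min\{1,\operatorname{Gap}(K_{\rm MH})\},\qquad \sigma^2(f,K)+\operatorname{Var}(f)\le\frac{\sigma^2(f,K_\star)+\operatorname{Var}(f)}{(1-\eta)^2}.$$
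*An iteration that proposes $\tilde\theta$ from $\theta$ costs at most $C\{\eta^{-2}T^2|\theta-\tilde\theta|+T^{5/4}\log(1/\eta)\}$, with $C=C(L,A)$.*

The proof is in Appendix C.2. The theorem places no condition on the proposal or on the shape of the posterior. With steps of order $T^{-1/2}$, the algorithm uses of order $\sqrt T$ particles and $T^{3/2}$ calls. Reversibility holds for all tuning constants, and whether or not the assumptions are satisfied. The assumptions serve only to bound the efficiency.

## 4 The complexity of posterior sampling

A *problem* consists of a model, a prior, a proposal $q$ and an initial distribution $\nu$. We call it *$B$-regular* if $\Theta$ has diameter at most $B$ and
$$\nu\le B\pi,\qquad \operatorname{Gap}(K_{\rm MH})\ge1/B,\qquad \iint|\theta-\tilde\theta|\,\pi(d\theta)\,q(\theta,\tilde\theta)\,d\tilde\theta\le B/\sqrt T.$$
Thus an MH algorithm with steps of the usual size would succeed in a bounded number of iterations, if the likelihood were available. Any remaining difficulty is due to the simulator.

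An algorithm knows everything except the functions $F_t$, which it may query adaptively. A *seeded* call returns $F_t(x,u,\theta)$ for chosen $(t,x,u,\theta)$. An *unseeded* call returns $F_t(x,U,\theta)$ for chosen $(t,x,\theta)$ and a fresh, hidden $U\sim\mu$. Consider algorithms whose output is within $\varepsilon$ of $\pi$ in total variation, on every $B$-regular problem that satisfies Assumptions 1–3. Let $\mathcal N(T,\varepsilon)$ be the infimum, over these algorithms, of the worst-case expected number of calls.

**Theorem 4.1.** *Let $L\ge2$, $A\ge1$ and $B\ge5$. There are absolute constants $c_1,\varepsilon_0,T_0>0$ and a constant $C=C(L,A,B)$ such that, for $T\ge T_0$ and $0<\varepsilon\le\varepsilon_0$,*
$$c_1T^{3/2}\le\mathcal N_{\rm seeded}(T,\varepsilon)\le CT^{3/2}\log(1/\varepsilon),$$
$$c_1T^{2}\le\mathcal N_{\rm unseeded}(T,\varepsilon)\le CT^{2}\log(1/\varepsilon).$$

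The proof is in Appendix D. The first upper bound is attained by the sampler of Section 3, and the second by independent filters. At fixed accuracy, reusing random numbers is therefore worth a factor of exactly $\sqrt T$, up to constants. Index-coupled resampling obtains the whole gain, and neither transport resampling nor a method without particles can improve the exponent on this class.

The lower bounds use a two-point testing argument. Cao et al. (2026) give related lower bounds for optimization with paired simulations. Here the algorithm may choose its seeds and reuse each of them any number of times.

## 5 Discussion

The results have several limitations. Assumption 1 excludes unbounded log-weights, and hence linear Gaussian models. Assumption 3 excludes simulators that do not synchronize under common seeds. The exponents do not depend on the dimension of the state, but $L$ and $A$ may, and our constants grow very quickly with them. Theorem 3.1 concerns the sampler of Section 3. It does not give a mixing rate for the original algorithm of Jacob et al. (2016), which carries its whole particle system between iterations.

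The lower bounds are worst-case statements. The hard models have smooth transition probabilities and discontinuous simulators. Faster methods may exist for differentiable simulators, or under additional structure such as a correctly specified time-homogeneous model.

## A Forgetting under the smoothing distribution

Unless stated otherwise, $C$ depends only on $(L,A)$ and may change from line to line. We write $\operatorname{osc}f=\sup f-\inf f$, and set
$$H_t=G_th_t,\qquad\Lambda=LA,\qquad\kappa=e^\Lambda.$$
Under any $Q_{s,x'}$, given the past and the current state $x$ at time $t$, the future seeds have law $Q_{t,x}$. In particular the next seed has law
$$\mu_t^x(du)=H_{t+1}(F_{t+1}(x,u))\,\mu(du)/h_t(x).$$
The states form a Markov chain, whose kernel from time $s$ to time $t$ is denoted by $M_{s,t}$.

### A.1 Proof of Lemma 2.1

Part (a) follows by summing a geometric series. In (b), each $\log G_t$ has oscillation at most $L$. Together with the second condition, this gives $\operatorname{osc}\log h_t\le mL+\log(1/\epsilon)$ for all $t$. Under $Q_{s,x}$, the density of the next $m$ seeds with respect to $\mu^{\otimes m}$ is proportional to $h_{s+m}\prod_{t=s+1}^{s+m}G_t$, so it is at least $\epsilon e^{-2mL}$. Each period of $m$ steps therefore produces coalescence with conditional probability at least $\epsilon^2e^{-2mL}$. ∎

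### A.2 Regularity of the model

**Lemma A.1.** *(a) The functions $\log H_t$ and $\log h_t$ are $\Lambda$-Lipschitz. Hence $\kappa^{-1}\mu\le\mu_t^x\le\kappa\mu$.*

*(b) $\|Q_{s,x}-Q_{s,x'}\|_{\rm TV}\le2\Lambda\,d(x,x')$.*

*(c) $Q_{s,x}\big[\sum_{t\ge s+j}d(X_t^{s,x},X_t^{s,x'})\big]\le A(1-1/A)^j$.*

*Proof.* By Assumptions 1 and 3 and Jensen's inequality,
$$\frac{H_s(x')}{H_s(x)}=Q_{s,x}\Big[\prod_{t\ge s}\frac{G_t(X_t^{s,x'})}{G_t(X_t^{s,x})}\Big]\ge Q_{s,x}\big[e^{-L\Sigma_s(x,x')}\big]\ge e^{-\Lambda d(x,x')}.$$
The same argument applies to $h_s$, with the product over $t>s$. This proves (a), and also gives
$$\frac{dQ_{s,x'}}{dQ_{s,x}}\ge\exp\{-\Lambda d(x,x')-L\Sigma_s(x,x')\}.\tag{4}$$
Part (b) follows from (4) and $1-e^{-z}\le z$. Let $r_j$ be the left side of (c). Assumption 3 at time $s+j$ gives $r_j\le A(r_j-r_{j+1})$, and $r_0\le A$. ∎

We next introduce a discrepancy that contracts even when a pair risks being separated. It is a variant of the truncated distances of Hairer et al. (2011). Put $\beta=\Lambda A+1$, $\lambda=1-e^{-\beta A}/(\beta A)$, and
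$$D_t(x,x')=1-Q_{t,x}\big[e^{-\beta\Sigma_t(x,x')}\big].$$

**Lemma A.2.** *(a) We have $d/2\le D_t\le\beta A\,d$ and $|D_t(x,x')-D_t(x,x'')|\le\kappa\beta A\,d(x',x'')$.*

*(b) With $y=F_{t+1}(x,u)$ and $y'=F_{t+1}(x',u)$,*
$$e^{-\Lambda A\,d(x,x')}\int\{1-D_{t+1}(y,y')\}\,\mu_t^x(du)\ge1-\lambda D_t(x,x').$$

*(c) $\operatorname{Lip}(M_{s,t}\varphi)\le2\beta A\,\lambda^{t-s}\operatorname{Lip}(\varphi)$.*

*Proof.* Write $d=d(x,x')$, $\Sigma=\Sigma_t(x,x')$ and $D=D_t(x,x')$. Jensen's inequality and $\Sigma\ge d$ give $e^{-\beta Ad}\le1-D\le e^{-\beta d}$, which proves the first claim in (a). The triangle inequality gives
$$D_t(x,x'')-D\le\beta\,Q_{t,x}\big[e^{-\beta\Sigma}\,\Sigma_t(x',x'')\big].$$
By (4) and $\beta\ge L$, this is at most $\kappa\beta\,Q_{t,x'}[\Sigma_t(x',x'')]\le\kappa\beta A\,d(x',x'')$. Exchanging $x'$ and $x''$ completes (a).

By the Markov property, the integral in (b) equals $e^{\beta d}(1-D)$. The left side of (b) is thus
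$$e^d(1-D)\ge1-D+e^{-\beta A}d\ge1-\lambda D.\tag{5}$$

For (c), couple $\mu_t^x$ and $\mu_t^{x'}$ maximally, and let $(Y,Y')$ be the resulting states. Lemma A.1(a) gives $d\mu_t^{x'}/d\mu_t^x\ge e^{-\Lambda\{d+d(y,y')\}}$. Keeping only the event that the two seeds agree, and using $d+d(y,y')\le\Sigma$,
$$\mathbb E[1-D_{t+1}(Y,Y')]\ge Q_{t,x}\big[e^{-\Lambda\Sigma}e^{-\beta(\Sigma-d)}\big]\ge e^{-\Lambda Ad}e^{\beta d}(1-D).$$
The last step uses Jensen's inequality and the nonnegative correlation of two decreasing functions of $\Sigma$. By (5), $\mathbb E D_{t+1}(Y,Y')\le\lambda D$. Iterating and using (a) proves (c). ∎

**Lemma A.3.** *Let $\tilde H_t$ be the function $H_t$ at $\tilde\theta$. Then $\operatorname{osc}\log(\tilde H_t/H_t)\le C\delta\log(2/\delta)$.*

*Proof.* The function $\psi_t=\log(\tilde H_t/H_t)$ is $2\Lambda$-Lipschitz, which settles the case $\delta=1$. Let $\delta<1$. In the identity
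$$\tilde H_t(x)=G_t(x,\tilde\theta)\int\tilde H_{t+1}(F_{t+1}(x,u,\tilde\theta))\,\mu(du),$$
replace $\tilde\theta$ by $\theta$ in $G_t$ and $F_{t+1}$. By Assumptions 1–2 and Lemma A.1(a), the logarithm changes by at most $C\delta$. Thus $|\psi_t-\log M_{t,t+1}e^{\psi_{t+1}}|\le C\delta$, and by iteration
$$|\psi_t-\log M_{t,t+j}e^{\psi_{t+j}}|\le Cj\delta.$$
After rescaling $e^{\psi_{t+j}}$ to have infimum one, Lemma A.2(c) bounds the oscillation of the logarithmic term by $C\lambda^j$. Take $j$ of order $\log(2/\delta)$. If $t+j>T$, stop the iteration at $T$, where $|\psi_T|\le L\delta$. ∎

## B Proof of Theorem 2.1

### B.1 A change of measure

Let $\mathbb E_t$ denote expectation given both systems up to time $t$. The triples $(a_t^k,\tilde a_t^k,u_{t+1}^k)$ are conditionally independent and identically distributed. Write $(a,\tilde a,u)$ for a generic triple, and $(y,\tilde y)$ for the particles that it produces. Set
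$$\xi=\frac{H_{t+1}(y)}{\mathbb E_tH_{t+1}(y)}\in[\kappa^{-1},\kappa],\qquad r_{t+1}=\frac1N\sum_k\xi^k,\qquad\omega_t^k=\frac{H_t(x_t^k)}{\sum_jH_t(x_t^j)}.$$
We have $\mathbb E_tH_{t+1}(y)=\sum_jH_t(x_t^j)/\sum_jG_t(x_t^j)$. This gives the standard factorization $W=\prod_{t=1}^Tr_t$ (see Bérard et al., 2014).

Let $\mathbb P^*$ be the law with density $W$. Its conditional density at step $t+1$ is $r_{t+1}$. Below, $\mathbb E^\circ$ denotes either $\mathbb E$ or $\mathbb E^*$. In both cases $\mathbb E_t^\circ\le\kappa\,\mathbb E_t$ on nonnegative variables determined at time $t+1$.

For a nonnegative function $f$ of one triple, possibly depending on the past,
$$\mathbb E_t^\circ\sum_k\omega_{t+1}^kf^k\le(1+C/N)\,\mathbb E_t[\xi f].\tag{6}$$
Indeed $\omega_{t+1}^k=\xi^k/(Nr_{t+1})$, so under $\mathbb P^*$ the left side equals $\mathbb E_t[\xi f]$. Under $\mathbb P$ it is at most $\mathbb E_t[\xi f]\,\frac N{N-1}\,\mathbb E_t[1/\bar\xi]$, where $\bar\xi$ is the mean of $\xi^2,\dots,\xi^N$. Moreover $\mathbb E_t[1/\bar\xi]=1+\mathbb E_t[(\bar\xi-1)^2/\bar\xi]\le1+C/N$. We choose $N_0\ge2$ so that $(1+C/N_0)\lambda\le\lambda_1:=(1+\lambda)/2$, with the constant of (6).

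When the law of a triple is reweighted by $\xi$, the index $a$ has law $\omega_t$. Given $a=j$, the seed has law $\mu_t^{x_t^j}$, and $\tilde a$ is independent of the seed with its original conditional law.

### B.2 The distance between the particle systems

Define
$$V_t=N\sum_k\omega_t^kD_t(x_t^k,\tilde x_t^k).$$
With $d^k=d(x_t^k,\tilde x_t^k)$, we have $\sum_kd^k\le2\kappa V_t$. Also $V_0=0$ and $V_t\le N$. We will show that
$$\max_{t\le T}\mathbb E^\circ V_t\le CN\delta,\tag{7}$$
which implies (1). We may assume $\delta<1$. Put
$$b_t=\log\frac{\sum_kG_t(\tilde x_t^k,\tilde\theta)}{\sum_kG_t(x_t^k,\theta)},\qquad \ell^j=\Big(\log\frac{w_t^j}{\tilde w_t^j}\Big)_+\le Ld^j+L\delta+|b_t|.$$
Given $a=j$, the event $\tilde a=a$ has probability $e^{-\ell^j}$. On that event $\tilde y$ equals $y':=F_{t+1}(\tilde x_t^a,u,\tilde\theta)$.

Assumption 1 gives $|b_t|\le C(\delta+V_t/N)$. Assumptions 2–3 and $\mu\le\kappa\mu_t^x$ give $\int d(y,y')\,\mu(du)\le\kappa A\,d^a+L\delta$. Hence
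$$\mathbb E_t\ell^a\le C(\delta+V_t/N),\qquad e_t:=\mathbb E_t\,d(y,\tilde y)\le C(\delta+V_t/N).\tag{8}$$
Lemma A.2(a,b) and Assumption 2 show that, when $a=j$,
$$e^{-Ld^j}\int\{1-D_{t+1}(y,y')\}\,\mu_t^{x_t^j}(du)\ge1-\lambda D_t(x_t^j,\tilde x_t^j)-C\delta.\tag{9}$$

*Step 1: contraction up to the normalization.* Bound $D_{t+1}$ by one when $\tilde a\ne a$. Equation (9) and the bound on $\ell^j$ give
$$\mathbb E_t[\xi D_{t+1}(y,\tilde y)]\le\lambda V_t/N+C\delta+|b_t|.$$
By (6),
$$\mathbb E_t^\circ V_{t+1}\le\lambda_1V_t+CN\delta+CN|b_t|.\tag{10}$$

*Step 2: cancellation in the normalization.* Let $\nu_t$ and $\tilde\nu_t$ be the probability measures proportional to $\sum_kH_t(x_t^k)\delta_{x_t^k}$ and $\sum_kH_t(\tilde x_t^k)\delta_{\tilde x_t^k}$. Both use the function $H_t$ at $\theta$. For a deterministic 1-Lipschitz function $\varphi$, define
$$\Delta_t(\varphi)=(\nu_{t+1}-\tilde\nu_{t+1})(\varphi)-(\nu_t-\tilde\nu_t)(M_{t,t+1}\varphi).$$

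To bound this quantity, we may assume $0\le\varphi\le1$ and rescale $H_{t+1}$ to take values in $[1,\kappa]$. The map $\Phi=(H_{t+1}\varphi,H_{t+1})$ is then $C$-Lipschitz. Let $I,\tilde I$ be its empirical means over the two new generations, and $\bar I,\bar{\tilde I}$ their expectations under $\mathbb E_t$. The function $g(z_1,z_2)=z_1/z_2$ has bounded first and second derivatives on $[0,\kappa]\times[1,\kappa]$. We have
$$g(I)=\nu_{t+1}(\varphi),\qquad g(\tilde I)=\tilde\nu_{t+1}(\varphi),\qquad g(\bar I)=\nu_t(M_{t,t+1}\varphi).$$
Replacing $\tilde\theta$ by $\theta$ in the weights and the simulator of the second system gives
$$|g(\bar{\tilde I})-\tilde\nu_t(M_{t,t+1}\varphi)|\le C\delta.$$

Let $Y=(I-\bar I)-(\tilde I-\bar{\tilde I})$. Write $g(I)-g(\bar I)$ and $g(\tilde I)-g(\bar{\tilde I})$ as integrals of $\nabla g$ along segments, and subtract. This yields
$$|\Delta_t(\varphi)|\le C\delta+C|Y|+C\,|\bar I-\bar{\tilde I}|\,|\tilde I-\bar{\tilde I}|.$$
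The vector $Y$ is a centered average of $N$ independent copies of $\Phi(y)-\Phi(\tilde y)$, whose first two absolute moments are at most $Ce_t$. Thus $\mathbb E_t|Y|\le C\min(e_t,\sqrt{e_t/N})$. The last product has expectation at most $Ce_t/\sqrt N$, which satisfies the same bound because $e_t\le1$.

The function $\phi(z)=\min(z,\sqrt z)$ is increasing and concave, hence subadditive. Equation (8) therefore gives
$$N\,\mathbb E_t^\circ|\Delta_t(\varphi)|\le CN\delta+C\phi(V_t).$$
Since $\nu_0=\tilde\nu_0$, we have $(\nu_t-\tilde\nu_t)(\varphi)=\sum_{s<t}\Delta_s(M_{s+1,t}\varphi)$. Furthermore,
$$\frac1N\sum_kG_t(x_t^k,\theta)=\frac{\nu_t(1/h_t)}{\nu_t(1/H_t)},$$
and the same identity holds with $\tilde x_t^k$ and $\tilde\nu_t$. By Lemma A.1(a), there are thus two deterministic 1-Lipschitz functions $\varphi_1,\varphi_2$ such that $|b_t|\le L\delta+C\sum_i|(\nu_t-\tilde\nu_t)(\varphi_i)|$. Using Lemma A.2(c), we obtain
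$$N\,\mathbb E^\circ|b_t|\le CN\delta+C\sum_{s<t}\lambda^{t-s}\,\mathbb E^\circ\phi(V_s).\tag{11}$$

*Step 3: small values of $V_t$.* Condition on the past and on all the pairs $(a_t^k,u_{t+1}^k)$. Under both laws, the probability that $\tilde a_t^k=a_t^k$ for every $k$ is $\exp(-\sum_k\ell^{a_t^k})$. On that event $V_{t+1}$ equals $V':=N\sum_k\omega_{t+1}^kD_{t+1}(y^k,y'^k)$. By (6), (8) and (9),
$$\mathbb E_t^\circ V'\le\lambda_1V_t+CN\delta,\qquad\mathbb E_t^\circ\sum_k\ell^{a_t^k}\le C_1(V_t+N\delta).$$
Take $\alpha=2C_1/(1-\lambda_1)$ and $\lambda_2=(1+\lambda_1)/2$. Jensen's inequality gives
$$\mathbb E_t^\circ e^{-\alpha V_{t+1}}\ge\mathbb E_t^\circ\exp\Big(-\sum_k\ell^{a_t^k}-\alpha V'\Big)\ge e^{-\alpha\lambda_2V_t}-CN\delta.$$
For a threshold $z\ge1$, put $f_t=\mathbb E^\circ[1-e^{-\alpha V_t}]$ and $m_t=\mathbb E^\circ[V_t\mathbf 1\{V_t\le z\}]$. With $c_z=\alpha(1-\lambda_2)e^{-\alpha z}$, the last display implies
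$$c_zm_t\le f_t-f_{t+1}+CN\delta\qquad(t<T).\tag{12}$$

*Step 4: combining the bounds.* Put $n_t=\mathbb E^\circ V_t$. For $\gamma\in(0,1)$, define
$$\|n\|=\max_{j\le T}\sum_{t\le j}\gamma^{j-t}n_t,$$
and define $\|m\|$ in the same way with $j<T$. We have $\mathbb E^\circ\phi(V_t)\le z^{-1/2}n_t+m_t$, and delaying a sequence does not increase these norms. Hence (10) and (11) give
$$(1-\lambda_1)\|n\|\le\frac{CN\delta}{1-\gamma}+Cz^{-1/2}\|n\|+C\|m\|.$$
Summation by parts in (12), with $f_0=0$ and $0\le f_t\le\alpha n_t$, gives
$$c_z\|m\|\le(1-\gamma)\,\alpha\|n\|+\frac{CN\delta}{1-\gamma}.$$
The constants $C$ do not depend on $z$ or $\gamma$. Choose $z$ large, and then $\gamma$ close to one, so that the total coefficient of $\|n\|$ on the right of the first inequality is at most $(1-\lambda_1)/2$. Both choices depend only on $(L,A)$. Then $\|n\|\le CN\delta$, which proves (7).

### B.3 The likelihood estimators

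Define $\tilde\xi$ and $\tilde r_t$ from the second filter and the functions $\tilde H_t$, so that $\tilde W=\prod_t\tilde r_t$. These variables are unchanged if $\tilde H_t$ is rescaled. Lemmas A.1(a) and A.3 therefore give
$$|\xi-\tilde\xi|\le C\{d(y,\tilde y)+e_t+\delta\log(2/\delta)\}.$$
By (7), (8) and $\delta\log^2(2/\delta)\le C$,
$$\mathbb E^\circ\,\mathbb E_t(\xi-\tilde\xi)^2\le C\delta,\qquad\mathbb E|\xi-\tilde\xi|\le C\delta\log(2/\delta).\tag{13}$$
These bounds are trivially true when $\delta=1$.

Write $r=r_{t+1}$ and $\tilde r=\tilde r_{t+1}$. Then $\mathbb E_t(r-\tilde r)=0$ and $\mathbb E_t(r-\tilde r)^2=\mathbb E_t(\xi-\tilde\xi)^2/N$. Since $r\log(r/\tilde r)\le(r-\tilde r)+(r-\tilde r)^2/\tilde r$,
$$\mathbb E\big[W\log(W/\tilde W)\big]=\sum_{t<T}\mathbb E^*\,\mathbb E_t\big[r\log(r/\tilde r)\big]\le CT\delta/N.$$
Pinsker's inequality for the densities $W$ and $\tilde W$ proves (2).

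For (3), split each increment $\log r-\log\tilde r$ into its conditional mean and a martingale difference. By (13), the sum of the martingale differences has variance at most $CT\delta/N$. Write $\log r-\log\tilde r=(r-\tilde r)J(r,\tilde r)$, where $J$ is Lipschitz on $[\kappa^{-1},\kappa]^2$. Let $J'$ be the value of $J$ when $\xi^1$ and $\tilde\xi^1$ are replaced by one. It is conditionally independent of the first triple, and $|J-J'|\le C/N$. By exchangeability,
$$|\mathbb E_t(\log r-\log\tilde r)|=|\mathbb E_t[(\xi^1-\tilde\xi^1)(J-J')]|\le\frac CN\,\mathbb E_t|\xi-\tilde\xi|.$$
Summing over $t$ and using (13) proves (3). ∎

## C Validity and efficiency of the sampler

Let $\zeta$ collect the seeds and ancestors of a filter. Write $\mathsf m_\theta$ for its law, $\mathsf c_\theta(\cdot\mid v)$ for its law in the conditional filter, and $\mathsf s_\theta(\cdot\mid\zeta)$ for the law of a selected path. Along any ancestry, $\prod_{t=0}^Tw_t^{k_t}=N^{-T-1}\prod_tG_t(x_t^{k_t})/\hat Z$. This gives the identity of Andrieu et al. (2010):
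$$Q^\theta(dv)\,\mathsf c_\theta(d\zeta\mid v)=W(\zeta)\,\mathsf m_\theta(d\zeta)\,\mathsf s_\theta(dv\mid\zeta).\tag{14}$$

### C.1 Proof of Lemma 3.1

The $j$th power of a kernel with accuracy $1/4$ has accuracy $2^{-j}$. It thus suffices to construct, for each integer $k\ge1$, a reversible kernel with accuracy $1/4$ and cost $T^{1+1/k}$, up to a constant and a power of $\log(2T)$ that depend on $(L,A,k)$. We use induction on $k$.

*The case $k=1$.* Run a conditional filter and select a path. This kernel is reversible by (14). Its accuracy is known (Lindsten et al., 2015; Andrieu et al., 2018), and we recall the argument. Let $f$ be a nonnegative function of the seeds along an ancestry. In the sum below, discard the term of the reference particle. In the denominator of each other term, bound its own $\xi$ and that of the reference by $\kappa$, and apply Jensen's inequality to the remaining $N-2$ variables. This gives
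$$\mathbb E_t\sum_j\omega_{t+1}^jf^j\ge\frac{N-1}{N-2+2\kappa}\,\mathbb E_t[\xi f].$$
The expectation on the right chooses an ancestry according to $\omega_t$, and extends it by one step of $Q^\theta$. Since $\omega_T=w_T$, iteration shows that the kernel dominates $\{(N-1)/(N-2+2\kappa)\}^TQ^\theta$. The factor exceeds $3/4$ when $N-1\ge8\kappa T$.

*Window updates.* A window $(s,m]$ with a given initial state defines a model with potentials $G_{s+1},\dots,G_m$. Its conditional seed laws have densities proportional to $1/h_m(x_m)$ with respect to those of the full model. These densities are at most $\kappa$, so the window satisfies Assumption 3 with constant $\kappa A$.

To update the window, propose $v'_{s+1:m}$ from the level-$k$ kernel of this model, iterated to accuracy $T^{-3}$. Keep all other seeds, simulate the new trajectory $x'$ up to time $T$, and accept with probability
$$\min\Big\{1,\prod_{t>m}G_t(x'_t)/G_t(x_t)\Big\}.$$
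The proposal is reversible for the smoothing law of the window. The update is therefore an MH step for the conditional law of $v_{s+1:m}$ given the other seeds, and is $Q^\theta$-reversible.

*The kernel at level $k+1$.* Let $l=\lceil T^{k/(k+1)}\rceil$ and $J=\lceil2\kappa\log T\rceil$. *Stage $s$* updates, in order, the windows $(s,m_i]$, where
$$m_i=\min\{s+(i+1)l,\,T\},\qquad i=1,\dots,J.$$
A *sweep* performs the stages for all multiples $s$ of $l$ in $[0,T)$, in decreasing order. Our kernel performs the updates of a sweep in reverse order, and then a sweep. It is a palindromic product of reversible kernels, and hence reversible.

Each update costs $T$ up to logarithms, and there are $2J\lceil T/l\rceil$ updates. This is the required cost. It remains to show that one sweep has accuracy $1/4$ for large $T$, since the level-one kernel can be used for bounded $T$. We replace all window proposals by exact independent draws, which changes the law of the sweep by at most $J/T^2$.

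*Claim.* Fix $v_{1:s}$, and let $x$ be the state at time $s$. Suppose that $v_{s+1:s+l}$ is arbitrary and leads to the state $y$, and that the remaining seeds have law $Q_{s+l,y}$. Then, after stage $s$, the law of $v_{s+1:T}$ is within
$$\epsilon_T=(1-1/\kappa)^J+CJ\lambda^l$$
of $Q_{s,x}$.

If $s+2l\ge T$, the first update is an exact draw from $Q_{s,x}$, whatever the input, and the claim holds. Suppose then that $m_1=s+2l<T$.

We first bound the probability that all $J$ proposals are rejected. It is zero if $m_J=T$. Otherwise let $z_i$ be the final state of the $i$th proposal, and let $E_i$ be the standard exponential variable used to decide its acceptance. These variables are independent of the input. If all proposals are rejected, then for every $i$,
$$E_i<L\sum_{t>m_i}d(x_t,X_t^{m_i,z_i}),$$
where the trajectory and the seeds are those of the input. Truncate this sum at $t=m_i+l$. By Lemma A.1(c) and $1-1/A\le\lambda$, the event changes with probability at most $C\lambda^l$. The $i$th truncated event involves only seeds up to time $m_i+l$. Given the seeds up to $m_i$, all proposals and $E_1,\dots,E_{i-1}$, its probability is at most $1-e^{-LA}$, by Jensen's inequality and Assumption 3. The probability that all proposals are rejected is thus at most $(1-1/\kappa)^J+CJ\lambda^l$.

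Next let $f$ be a function of $v_{s+1:T}$ with values in $[0,1]$. Until the first acceptance, the decisions depend on the input only through $z=x_{m_1}$ and $v_{m_1+1:T}$. The first acceptance overwrites $v_{s+1:m_1}$. We can therefore define
$$\Psi(z)=\mathbb E\big[f(\text{output})\,\mathbf 1\{\text{some proposal is accepted}\}\big],$$
where $v_{m_1+1:T}\sim Q_{m_1,z}$.

Compare two states $z$ and $z'$. Changing the law of the seeds changes this expectation by at most $2\Lambda d(z,z')$, by Lemma A.1(b). Now use the same seeds, drawn from $Q_{m_1,z}$, and the same proposals and variables $E_i$. Up to the first acceptance, the two acceptance probabilities at each update differ by at most $L\Sigma_{m_1}(z,z')$. After a common acceptance the two runs coincide. Assumption 3 then gives $\operatorname{Lip}(\Psi)\le(J+2)\Lambda$.

By Lemma A.2(c), $M_{s+l,m_1}\Psi(y)$ varies by at most $CJ\lambda^l$ with $y$. Together with the rejection bound, this shows that the output laws for any two values of $v_{s+1:s+l}$ are within $\epsilon_T$ of each other. When $v_{s+1:s+l}$ is drawn from its marginal under $Q_{s,x}$, the output has law $Q_{s,x}$ by invariance. This proves the claim.

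Apply the claim to the successive stages. The error of the sweep is at most $J/T^2+\lceil T/l\rceil\epsilon_T$, uniformly in its input, and this tends to zero. ∎

### C.2 Proof of Theorem 3.1

Let $\mathsf m_{\theta,\tilde\theta}$ be the joint law of the coupled filters. Step 3 of Algorithm 1 draws $\tilde\zeta$ from its conditional law given $\zeta$. Put $\rho=\pi(\theta)q(\theta,\tilde\theta)$ and $\tilde\rho=\pi(\tilde\theta)q(\tilde\theta,\theta)$. By (14), the stationary measure of accepted moves is
$$\min(\rho W,\tilde\rho\tilde W)\,\mathsf m_{\theta,\tilde\theta}(d\zeta,d\tilde\zeta)\,\mathsf s_\theta(dv\mid\zeta)\,\mathsf s_{\tilde\theta}(d\tilde v\mid\tilde\zeta)\,d\theta\,d\tilde\theta.$$
Exchanging the two systems transposes each $P_t$ and preserves $N$. This measure is thus symmetric, so $S$ and $RSR$ are reversible.

By (2), a suitable $C_0$ ensures that $\mathbb E\min(W,\tilde W)=1-\frac12\mathbb E|W-\tilde W|\ge1-\eta$. Since $\min(\rho W,\tilde\rho\tilde W)\ge\min(\rho,\tilde\rho)\min(W,\tilde W)$, every function $f_0$ of $\theta$ alone satisfies
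$$\mathcal E_S(f_0)\ge(1-\eta)\,\mathcal E_{K_{\rm MH}}(f_0).\tag{15}$$

Write $f=f_0+f_1$, with $f_0=\bar\pi(f\mid\theta)$. Then $\mathcal E_{K_\star}(f)=\mathcal E_{K_{\rm MH}}(f_0)+\|f_1\|^2$. The operator $R_\theta-Q^\theta$ is self-adjoint and has norm at most $\eta$ on $L^\infty$, and hence on $L^2$ by interpolation. Thus $Rf=f_0+Rf_1$ is an orthogonal decomposition, and $\|Rf_1\|\le\eta\|f_1\|$. As $\mathcal E_S$ is a nonnegative quadratic form bounded by $2\|\cdot\|^2$,
$$\begin{aligned}\mathcal E_K(f)&=\|f\|^2-\|Rf\|^2+\mathcal E_S(f_0+Rf_1)\\&\ge(1-\eta^2)\|f_1\|^2+(1-\eta)\,\mathcal E_S(f_0)-(\eta^{-1}-1)\,\mathcal E_S(Rf_1)\\&\ge(1-\eta)^2\|f_1\|^2+(1-\eta)\,\mathcal E_S(f_0).\end{aligned}$$
With (15), this proves the comparison of Dirichlet forms and the bound on the gap. The variance bound follows from the identity $\sigma^2(f,K)+\operatorname{Var}(f)=2\sup_g\{2\langle f,g\rangle-\mathcal E_K(g)\}$ for centered $f$. Finally, $S$ costs $2NT$, and Lemma 3.1 with $\gamma=1/4$ bounds the cost of $R$. ∎

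## D Proof of Theorem 4.1

### D.1 Upper bounds

Draw $\theta\sim\nu$, and draw $v$ with accuracy $\min(\varepsilon/2,1/T)$ using Lemma 3.1. Then run the lazy kernel $(I+K)/2$, with $\eta=1/2$. This kernel is positive, and its gap is at least $1/(8B)$.

Suppose first that $v$ is an exact draw. The law of the chain is then bounded by $B\bar\pi$ at all times, and $C\log(1/\varepsilon)$ iterations bring it within $\varepsilon/2$ of $\bar\pi$. Each proposed step has mean length at most $B^2/\sqrt T$. The approximate initialization adds at most $\varepsilon/2$ to the error and $B/T$ to the mean step length. Theorem 3.1 now gives the seeded bound.

For unseeded calls, store a trajectory in place of $v$. Identity (14) remains valid. Take for $R$ the level-one kernel of Appendix C.1, and run the second filter in Algorithm 1 independently of the first. Since $\mathbb E_tr_{t+1}^2\le1+\kappa^2/N$, we have $\operatorname{Var}(W)\le e^{\kappa^2T/N}-1$. Thus (15) holds with $N=\lceil CT\rceil$. The rest of the argument is unchanged, and each iteration costs $CT^2$. As this cost is deterministic, accuracy $\varepsilon/2$ suffices for the initialization.

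### D.2 Lower bounds

*Two posterior distributions.* We may take $T$ even, by making the last potential constant otherwise. Let $\mathbb X=\{0,1\}$ with the discrete metric, and let the prior be uniform on $\Theta=[1/4,3/4]$. Each observation equals the state with probability $2/3$, and half of the observations equal one. Seeds are uniform on $[0,1)$, and
$$F_t(x,u,\theta)=\mathbf 1\{\tau_{y_t}(u)\le\theta\}$$
for two unknown functions $\tau_0,\tau_1$. Assumptions 1–3 hold with $L=2$ and $A=1$ whenever $\tau_0(U)$ and $\tau_1(U)$ have densities bounded by two.

Put $a=T^{-1/2}$ and $z=(\theta-1/2)/a$. Fix a smooth probability density $\varphi\le2$ supported in $[0,1]$. For $T\ge16$, define three probability densities on $[0,1]$:
$$f_1(\theta)=\frac{\varphi(z+1)}a,\qquad f_2(\theta)=\frac{\varphi(z)}a,\qquad f_0=\frac{1-\frac a2(f_1+f_2)}{1-a}.$$
Their mixture with weights
$$(1-a,\ a/2+b,\ a/2-b)\tag{16}$$
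on $(f_0,f_1,f_2)$ has distribution function $\theta+b\chi(z)$, where $\chi(z)=\int_z^{z+1}\varphi$.

For $s\in[0,1]$, let $\tau_0(U)$ follow this mixture with $b=0$, and $\tau_1(U)$ with $b=s/T$. The posterior $\pi_s$ satisfies
$$\pi_0(\theta)\propto\{(1+\theta)(2-\theta)\}^{T/2},\qquad\frac{\pi_s(\theta)}{\pi_0(\theta)}\propto\Big(1+\frac{s\chi(z)}{T(1+\theta)}\Big)^{T/2}.$$
The last expression lies in $[1,e^{1/2}]$. It equals one when $|z|\ge1$, and is at least $1+s/8$ when $|z|\le1/4$. Under $\pi_0$, the variable $z$ converges in law to a centered normal with variance $9/4$. Both regions therefore have probability bounded away from zero. For large $T$ and an absolute constant $c_2>0$, it follows that
$$\|\pi_s-\pi_0\|_{\rm TV}\ge c_2s.\tag{17}$$

Take $\nu=\pi_0$ and the independent proposal $q(\theta,\cdot)=\pi_0$. Any problem whose posterior satisfies $1/2\le\pi/\pi_0\le2$ is then 5-regular. Indeed $K_{\rm MH}(\theta,\cdot)\ge\pi/2$, so the gap is at least $1/2$. Also $(-\log\pi_0)''\ge4T/9$, so $\pi_0$ has variance at most $9/(4T)$. The mean step is thus at most $3\int|\theta-1/2|\,\pi_0(d\theta)\le5/\sqrt T$.

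*Seeded calls.* We randomize the simulator so that the choice of seeds brings no advantage. For each of $\tau_0$ and $\tau_1$, divide $[0,1)$ into $M$ equal cells. Give the cells independent labels in $\{0,1,2\}$, with the corresponding probabilities (16). On a cell with label $j$, let $\tau$ be the quantile function of $f_j$, evaluated at the relative position of $u$ in the cell.

Given the labels, $\tau(U)$ follows the mixture of $f_0,f_1,f_2$ with the empirical label frequencies. Let $M\to\infty$ with $T$ fixed. With probability tending to one, the problem satisfies the assumptions and is 5-regular. Its posterior converges to $\pi_s$ in total variation, in probability.

Consider an $\varepsilon$-accurate algorithm with worst-case expected cost $n$, and stop it if it attempts more than $n/\varepsilon$ calls. Averaged over the labels, the stopped algorithm makes at most $n+o(1)$ calls in expectation. By Markov's inequality, its output law is within $2\varepsilon+o(1)$ of $\pi_s$.

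Reveal to the algorithm the label of every cell that it queries. This determines all answers from that cell, at every seed and parameter. Each new label is independent of the past. The Kullback–Leibler divergence between its laws under $s=1$ and $s=0$ is at most their $\chi^2$ divergence, which is at most $4T^{-2}/a=4T^{-3/2}$. By the chain rule, the divergence between the output laws is at most $4\{n+o(1)\}T^{-3/2}$. Pinsker's inequality and (17) give, in the limit $M\to\infty$,
$$c_2-4\varepsilon\le\sqrt{2nT^{-3/2}}.$$
For $\varepsilon\le\varepsilon_0:=c_2/8$, we conclude that $n\ge c_2^2T^{3/2}/8$.

*Unseeded calls.* Take $\tau_0$ and $\tau_1$ to be the exact quantile functions of the mixtures, for $s=0$ and for $s=1$. Each answer is a Bernoulli variable. Its parameter is $\theta\in[1/4,3/4]$ when $s=0$, and differs from $\theta$ by at most $1/T$ when $s=1$. The divergence per call is at most $16/(3T^2)$. The same argument gives $c_2-4\varepsilon\le\sqrt{8n/(3T^2)}$, and hence $n\ge3c_2^2T^2/32$. ∎
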